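\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[superscript]{cite}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newenvironment{result}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}
\title{The characteristic quotients of the Racah algebra and the centralizer problem of $\su$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\hrule
\begin{abstract}
\noindent
Cramp\'e, Poulain d'Andecy and Vinet conjectured that the centralizer of $\su$ in a product of three irreducible representations is the quotient of the Racah algebra by the characteristic identities of the intermediate and total Casimir operators. The conjecture is shown to be false, because two different coupling problems can have the same Racah algebra. For arbitrary spins, its validity is proved equivalent to the uniqueness of the solution of an explicit Diophantine system in a finite range. For three equal spins $j$, it holds if and only if $j\le 5/2$ or $j=7/2$. It also holds whenever one of the spins is at most $3/2$. One additional relation is shown to give a presentation of the centralizer for all spins. Two related conjectures for $U_q(\mathfrak{sl}_2)$ are found to fail at particular values of $q$ which are not roots of unity.
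\end{abstract}
\hrule

\section*{Introduction}
The Racah algebra was introduced\cite{GZ} to account for the properties of the $6j$-symbols. It has two generators obeying cubic relations, and it is realized by the intermediate Casimir operators in the addition of three angular momenta. Its finite-dimensional irreducible representations have been classified\cite{HB}.

More recently, this algebra has been brought into Schur--Weyl duality. Cramp\'e, Poulain d'Andecy and Vinet\cite{CPV} proved that it maps onto the centralizer of $\su$ in the product of any three spins $j_1,j_2,j_3$. They conjectured that the kernel is generated by seven characteristic identities, which are read off the Clebsch--Gordan rule. This would extend to all spins the Temperley--Lieb and Brauer algebras on three strands. They established the conjecture when one spin is $1/2$, and for the triples $(1,1,1)$ and $(3/2,3/2,3/2)$. Analogous conjectures were then stated for $\mathfrak{osp}(1|2)$\cite{CFV} and for $U_q(\mathfrak{sl}_2)$\cite{CVZ}. For three equal spins of $U_q(\mathfrak{sl}_2)$, a different presentation involving braid generators has been obtained\cite{CPVZ}. To our knowledge, the original conjecture has remained open.

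Here we settle it. Our argument resembles one that Genest, Vinet and Zhedanov\cite{GVZ} applied to the Clebsch--Gordan problem of $sl_{-1}(2)$. They matched that problem with the dual $-1$ Hahn polynomials by comparing the structure constants of two algebras and the spectra of their generators. We make a similar comparison between two different coupling problems. The Racah algebra has only three structure constants, while a multiplicity space depends on four spins. The spin $3$ in the product of three spins $3$, and the spin $1/2$ in the product of three spins $7/2$, lead to the same constants. The spectra of the second problem are contained in those of the first, so the characteristic identities of the first cannot exclude it. We describe all the representations that escape these identities, and deduce a necessary and sufficient condition for the conjecture. We also show that fixing the Casimir operator of the Racah algebra removes them all. A relation of this kind is part of one of the $q$-deformed conjectures\cite{CVZ}, but is absent from the original one.

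The text is arranged in the following order. Section 1 recalls the centralizers and the conjecture. In section 2, the representations of the conjectured algebra are derived from its relations. In section 3, we obtain the criterion and the corrected presentation. Section 4 treats three equal spins and the triples with one small spin. Section 5 gives the two counterexamples for $U_q(\mathfrak{sl}_2)$. We end by indicating what is left undecided.

\section{Centralizers of $\su$ and the Racah algebra}
\subsection{The addition of three spins}
Let $j_1,j_2,j_3$ be positive integers or half-integers. We write
\begin{equation}
\theta_k=k(k+1),\qquad \alpha_i=\theta_{j_i},\qquad \J(j,j')=\{|j-j'|,|j-j'|+1,\ldots,j+j'\},
\end{equation}
and $\J_{12}=\J(j_1,j_2)$. Let $\J_{123}$ be the set of spins $\ell$ occurring in the threefold product, and let $U_\ell$ be the multiplicity space of $\ell$. The centralizer of $\su$ is
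\begin{equation}
\mathcal{C}=\bigoplus_{\ell\in\J_{123}}\End(U_\ell).
\end{equation}
It contains the total Casimir operator $K_{123}$ and the intermediate ones $K_{12}$, $K_{23}$, $K_{13}$. On $U_\ell$, one has $K_{123}=\theta_\ell$, and $K_{12}$ has the simple eigenvalues
\begin{equation}\label{physical}
\theta_k,\qquad k\in\J_{12}\cap\J(j_3,\ell).
\end{equation}
The spectrum of $K_{123}-K_{12}$ on the whole product is therefore
\begin{equation}
\M_{123}=\{\theta_\ell-\theta_k:\ k\in\J_{12},\ \ell\in\J(k,j_3)\}.
\end{equation}
For $\ell\in\J(k,j_3)$, one has $\theta_\ell-\theta_k\ge\theta_{k-j_3}-\theta_k=-j_3(2k+1-j_3)$. The last expression decreases with $k$, so that
\begin{equation}\label{minM}
\min\M_{123}\ \ge\ \theta_{j_1+j_2-j_3}-\theta_{j_1+j_2}.
\end{equation}
The sets $\J_{23}$, $\M_{231}$ and $\J_{13}$, $\M_{132}$ are defined by permuting the indices.

\subsection{The characteristic quotient}
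The Racah algebra is generated by $A$, $B$ and a central element $C$, with
\begin{align}
[A,[B,A]]&=-2A^2-2\{A,B\}+2\sigma A+2\mu,\label{R1}\\
[B,[A,B]]&=-2B^2-2\{A,B\}+2\sigma B+2\nu,\label{R2}
\end{align}
where $\{A,B\}=AB+BA$ and
\begin{equation}\label{constants}
\sigma=\alpha_1+\alpha_2+\alpha_3+C,\qquad \mu=(\alpha_1-\alpha_2)(\alpha_3-C),\qquad \nu=(\alpha_3-\alpha_2)(\alpha_1-C).
\end{equation}
Put $D=\sigma-A-B$. We denote by $\R$ the quotient of this complex algebra by
\begin{equation}\label{char}
\prod_{\ell\in\J_{123}}(C-\theta_\ell)=0,\qquad \prod_{k\in\J_{12}}(A-\theta_k)=0,\qquad \prod_{m\in\M_{123}}(C-A-m)=0,
\end{equation}
and by the four identities obtained upon replacing $(A,\J_{12},\M_{123})$ by $(B,\J_{23},\M_{231})$ and by $(D,\J_{13},\M_{132})$.

Two facts will be taken from Propositions 2.1--2.3 of Cramp\'e, Poulain d'Andecy and Vinet\cite{CPV} and their proofs. First, the assignment
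\begin{equation}
\varphi:\ (A,B,D,C)\mapsto(K_{12},K_{23},K_{13},K_{123})
\end{equation}
defines a surjective homomorphism $\R\to\mathcal{C}$. Second, a permutation of the three spins induces an isomorphism between the corresponding algebras $\R$. It fixes $C$ and permutes $A,B,D$ as the pairs $12,23,13$ are permuted. Whatever is proved for $A$ thus has a counterpart for $B$ and for $D$. Their Conjecture 2.1, hereafter \emph{the conjecture}, asserts that $\varphi$ is an isomorphism.

The first identity in \eqref{char} splits $\R$ into a direct sum of algebras $\R_\ell$ in which $C=\theta_\ell$. In $\R_\ell$, the elements $\sigma,\mu,\nu$ are numbers, and the two identities for $A$ are equivalent to
\begin{equation}\label{S}
\prod_{k\in S_A}(A-\theta_k)=0,\qquad S_A=\{k\in\J_{12}:\ \theta_\ell-\theta_k\in\M_{123}\}.
\end{equation}
The sets $S_B$ and $S_D$ are defined likewise. Note that $S_A$ contains the set in \eqref{physical}, and may be larger. The space $U_\ell$ is an irreducible $\R_\ell$-module, and the conjecture says that $\R_\ell=\End(U_\ell)$ for every $\ell$.

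\section{The representations of $\R_\ell$}
We diagonalize $A$ and solve the relations for the other generator. This method and the resulting tridiagonal matrices are classical\cite{GZ,Z}, and the irreducible modules met below belong to the known list\cite{HB}. The derivation is given in full because it is also needed for reducible modules, and because the spin $k=0$ requires care.

\subsection{Ladder relations}
Fix $\ell$, and replace $B$ by the generator $F=B-D=2B+A-\sigma$. With $\tau=\sigma^2+4\nu-2\mu$, the relations \eqref{R1} and \eqref{R2} become
\begin{equation}\label{AF}
[A,[A,F]]=2\{A,F\}-4\mu,\qquad [F,[A,F]]=-2F^2+6A^2-8\sigma A+2\tau.
\end{equation}
We take the Casimir operator of the Racah algebra in the form
\begin{equation}\label{Q}
Q=\tfrac14[A,F]^2-\tfrac12\{A,F^2\}+F^2+2\mu F+A^3+(1-2\sigma)A^2+\tau A,
\end{equation}
and introduce the polynomial
\begin{equation}\label{Phi}
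\Phi(w)=w^4-2(\sigma+1)w^3+(\tau+2\sigma+1)w^2-Qw+\mu^2 .
\end{equation}

Let $V$ be any $\R_\ell$-module. It is the direct sum of the eigenspaces $V_k=\ker(A-\theta_k)$, $k\in\J_{12}$, and we set $V_k=0$ for other values of $k$. For $k\ne k'$, the first relation in \eqref{AF} shows that the block of $F$ from $V_k$ to $V_{k'}$ is annihilated by the number
\begin{equation}
(\theta_k-\theta_{k'})^2-2(\theta_k+\theta_{k'})=\big((k-k')^2-1\big)\big((k+k'+1)^2-1\big).
\end{equation}
Hence $F=F_-+F_0+F_+$, with $F_\pm V_k\subset V_{k\pm1}$ and $F_0V_k\subset V_k$. The diagonal block of the same relation gives
\begin{equation}\label{F0}
F_0=\mu/\theta_k\quad\text{on }V_k,\qquad k>0.
\end{equation}
It does not determine $F_0$ on $V_0$. If $V_0\neq0$, then $j_1=j_2$ and so $\mu=0$.

The operator $Q$ preserves each $V_k$. Indeed, its block from $V_k$ to $V_{k+2}$ is $F_+^2$ multiplied by
\[
(k+1)(k+2)-\tfrac12(\theta_k+\theta_{k+2})+1=0 .
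\]
Its block from $V_k$ to $V_{k+1}$ is $-k(k+2)\{F_0,F_+\}+2\mu F_+$. This vanishes by \eqref{F0} for $k>0$, and because $\mu=0$ for $k=0$. The lowering blocks are treated in the same way.

On $V_k$, put $x=F_-F_+$, $y=F_+F_-$ and $\theta=\theta_k$. The diagonal blocks of the second relation in \eqref{AF} and of \eqref{Q} are
\begin{align}
(2k+3)x-(2k-1)y&=3\theta^2-4\sigma\theta+\tau-F_0^2,\label{d1}\\
k(2k+3)x+(k+1)(2k-1)y&=\theta^3+(1-2\sigma)\theta^2+\tau\theta-Q+(1-\theta)F_0^2+2\mu F_0.\label{d2}
\end{align}
Let $G(z)=\Phi(z^2)/z^2$ and $k>0$. In view of \eqref{F0}, an expansion shows that the two right-hand sides are
\[
\frac{G(k+1)-G(k)}{2k+1}\qquad\text{and}\qquad\frac{kG(k+1)+(k+1)G(k)}{2k+1}.
\]
It follows that $(2k+1)(2k+3)x=G(k+1)$ and $(2k-1)(2k+1)y=G(k)$. For $k=0$, one has $y=0$ and $\mu=0$. Equation \eqref{d2} then gives
\begin{equation}\label{F00}
F_0^2=Q\quad\text{on }V_0,
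\end{equation}
and \eqref{d1} gives $3x=\tau-Q=G(1)$. In all cases, therefore,
\begin{equation}\label{ladder}
z^2(4z^2-1)F_-F_+=\Phi(z^2)\quad\text{on }V_{z-1},\qquad z^2(4z^2-1)F_+F_-=\Phi(z^2)\quad\text{on }V_z .
\end{equation}
Evaluating $F_+F_-F_+$ and $F_-F_+F_-$ in two ways, one finds that $Q$ commutes with $F_\pm$. It commutes with $F_0$ by \eqref{F0} and \eqref{F00}. This confirms that $Q$ is central in $\R_\ell$.

\subsection{Irreducible modules}
Let $V$ now be irreducible. Denote by $z_-$ and $z_+-1$ the least and the greatest $k$ with $V_k\ne0$. By \eqref{ladder}, $\Phi(z_+^2)$ vanishes on $V_{z_+-1}$. The central element $Q$ thus has an eigenvector, and is a scalar on $V$. Using \eqref{ladder} on $V_{z_-}$ as well, we get
\begin{equation}\label{ends}
\Phi(z_-^2)=\Phi(z_+^2)=0.
\end{equation}
Suppose that $\Phi(z^2)=0$ for some $z\in\{z_-+1,\ldots,z_+-1\}$. Then $\sum_{i\ge1}F_+^iV_{z-1}$ is a submodule, by \eqref{F0} and \eqref{ladder}. It does not contain $V_{z_-}$, so it is zero. But then $\bigoplus_{k<z}V_k$ is a non-zero proper submodule, which is impossible. Hence
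\begin{equation}\label{inside}
\Phi(z^2)\neq0,\qquad z=z_-+1,\ldots,z_+-1,
\end{equation}
and $F_+:V_{z-1}\to V_z$ is bijective for these $z$. By \eqref{F0} or \eqref{F00}, $F_0$ has an eigenvector in $V_{z_-}$. Its images under the powers of $F_+$ span a submodule, and so form a basis of $V$.

The dimension of $V$ is thus $n=z_+-z_-$. With $a=z_++z_-$, the operator $A$ has the simple eigenvalues $\theta_k$, where $k$ runs over
\begin{equation}
I(a,n)=\Big\{\frac{a-n}{2},\ \frac{a-n}{2}+1,\ \ldots,\ \frac{a+n}{2}-1\Big\}.
\end{equation}
By symmetry, the spectra of $B$ and $D$ are given by two sets $I(b,n)$ and $I(c,n)$. We call the four integers $(a,b,c,n)$ the \emph{label} of $V$.

The label is constrained by traces. One has $\tr A=n(3a^2+n^2-4)/12$, and similarly for $B$ and $D$. In particular $\tr F=n(b^2-c^2)/4$. If $z_->0$, equation \eqref{F0} also gives
\[
\tr F=\mu\Big(\frac1{z_-}-\frac1{z_+}\Big)=\frac{4n\mu}{a^2-n^2}.
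\]
If $z_-=0$, then $a=n$ and $\mu=0$. Taking into account $A+B+D=\sigma$ and the exchange of $A$ with $B$, we obtain
\begin{equation}\label{system}
\begin{gathered}
a^2+b^2+c^2+n^2=4(\sigma+1),\\
(a^2-n^2)(b^2-c^2)=16\mu,\qquad (b^2-n^2)(a^2-c^2)=16\nu .
\end{gathered}
\end{equation}
Moreover, by \eqref{S},
\begin{equation}\label{range}
I(a,n)\subset S_A,\qquad I(b,n)\subset S_B,\qquad I(c,n)\subset S_D .
\end{equation}
A quadruple of positive integers satisfying \eqref{system} and \eqref{range} will be called \emph{admissible} for $\ell$.

The label determines the value of $Q$. Put $d_i=2j_i+1$ and $d_4=2\ell+1$. By \eqref{constants}, the quadruple $(d_3,d_1,d_2,d_4)$ solves \eqref{system}, although it need not be admissible. For any solution of \eqref{system}, multiplying out shows that
\begin{equation}\label{product}
\prod_{\pm}\Big(w-\frac{(a\pm n)^2}{4}\Big)\Big(w-\frac{(b\pm c)^2}{4}\Big)
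\end{equation}
is the polynomial \eqref{Phi} with $Q$ replaced by
\begin{equation}
\omega(a,b,c,n)=\tfrac1{32}\big[(a^2-n^2)^2(b^2+c^2)+(b^2-c^2)^2(a^2+n^2)\big].
\end{equation}
For the label of $V$, both \eqref{product} and $\Phi$ vanish at $z_+^2\ne0$. Therefore $Q=\omega(a,b,c,n)$, and $\Phi$ is equal to \eqref{product}. In the basis found above, the action is
\begin{equation}\label{matrices}
Ae_k=\theta_ke_k,\qquad Fe_k=e_{k+1}+f_ke_k+\frac{\Phi(k^2)}{k^2(4k^2-1)}\,e_{k-1},\qquad k\in I(a,n),
\end{equation}
where terms with an index outside $I(a,n)$ are omitted, and
\begin{equation}\label{diagonal}
f_k=\frac{\mu}{\theta_k}\quad(k>z_-),\qquad f_{z_-}=\frac{(a+n)(b^2-c^2)}{4(a-n+2)} .
\end{equation}
The last expression is $\mu/\theta_{z_-}$ when $z_->0$. When $z_-=0$, it follows from the value of $\tr F$, since the other $f_k$ vanish.

\subsection{Existence}
Conversely, fix $n$ and regard $a,b,c$ as variables. Define $\sigma,\mu,\nu$ by \eqref{system}, $\Phi$ by \eqref{product}, and $A,F$ by \eqref{matrices} and \eqref{diagonal}. The matrix elements are rational functions of $a,b,c$, with no pole for $a\ge n$.

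Take $(a,b,c)=(n+v+w,\,n+u+w,\,n+u+v)$, with $u,v,w$ positive integers. By \eqref{physical}, the multiplicity space of the coupling problem with $(d_3,d_1,d_2,d_4)=(a,b,c,n)$ has the label $(a,b,c,n)$. It is therefore described by our matrices. At these points the relations \eqref{AF} hold, and the characteristic polynomials of $B=(\sigma-A+F)/2$ and $D=(\sigma-A-F)/2$ are
\[
\prod_{k\in I(b,n)}(t-\theta_k)\qquad\text{and}\qquad\prod_{k\in I(c,n)}(t-\theta_k).
\]
The points are Zariski dense, so these identities hold whenever $a\ge n$. For an admissible quadruple, $A$, $B$ and $D$ then have simple spectra, and \eqref{range} ensures that they obey \eqref{S} and its two counterparts. The outcome of this section is the following.

\begin{result}{I}
An irreducible $\R_\ell$-module is finite-dimensional and is determined by its label. This label is admissible, and $Q$ acts as $\omega(a,b,c,n)$. Every admissible quadruple gives an $n$-dimensional $\R_\ell$-module on which $A,B,D$ have simple spectra indexed by $I(a,n)$, $I(b,n)$, $I(c,n)$.
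\end{result}

\section{The centralizer problem}
Consider the polynomial in $C$
\begin{equation}\label{Q0}
Q_0=(\alpha_1-\alpha_2)^2(2\alpha_3+2C+1)+(\alpha_3-C)^2(2\alpha_1+2\alpha_2+1),
\end{equation}
whose value in $\R_\ell$ is $\omega(d_3,d_1,d_2,d_4)$. Put $\kappa=Q-Q_0$. Then $\Phi(w)=\Phi_0(w)-\kappa w$, where
\begin{equation}\label{Phi0}
\Phi_0(w)=\big(w-(j_1-j_2)^2\big)\big(w-(j_3-\ell)^2\big)\big(w-(j_1+j_2+1)^2\big)\big(w-(j_3+\ell+1)^2\big).
\end{equation}
According to \eqref{physical}, the module $U_\ell$ has
\begin{equation}\label{middle}
z_-=\max(|j_1-j_2|,|j_3-\ell|),\qquad z_+=\min(j_1+j_2+1,\,j_3+\ell+1).
\end{equation}
Their squares are the two middle roots of $\Phi_0$. By \eqref{ends}, $\kappa$ vanishes on $U_\ell$.

\subsection{A criterion}
We first show that a knowledge of the irreducible modules is enough. Let $\mathcal{A}$ be either $\R_\ell$ or its quotient by $\kappa=0$, and suppose that $U_\ell$ is its only irreducible module. Elements vanishing on $U_\ell$ then lie in the Jacobson radical of $\mathcal{A}$. This applies to $\kappa$. It also applies to the spectral idempotents of $A$ with $k$ outside the set \eqref{physical}, which are consequently zero.

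Take for $V$ the regular module $\mathcal{A}$, and let $z_\pm$ be as in \eqref{middle}. For $z_-<z<z_+$, the element $\Phi(z^2)=\Phi_0(z^2)-\kappa z^2$ is invertible. By \eqref{ladder}, the maps $F_+:V_{z-1}\to V_z$ are then bijective. On $V_{z_+-1}$, equation \eqref{ladder} gives $\kappa=0$. Since $\kappa$ commutes with $F_+$, it vanishes on all of $V$. If $z_->0$, then $F_0$ is a scalar on $V_{z_-}$, and $V$ is a direct sum of copies of $U_\ell$.

If $z_-=0$, then $j_1=j_2$ and $j_3=\ell$, so that $Q=Q_0=0$. By \eqref{F00}, the restriction $\varepsilon$ of $F_0$ to $V_0$ satisfies $\varepsilon^2=0$. Suppose that $\varepsilon v\neq0$ for some $v\in V_0$. The vectors $F_+^iv$ and $F_+^i\varepsilon v$, $0\le i<z_+$, form a basis of a submodule. This submodule is free over the local ring $\mathbb{C}[\varepsilon]/(\varepsilon^2)$, and $A$ and $F$ are linear over that ring. The corresponding trace of $B=(\sigma-A+F)/2$ is a complex number plus $\varepsilon/2$. However, $B$ is a complex linear combination of its spectral idempotents, and the trace of an idempotent matrix over a local ring is an integer. This is a contradiction. Thus $\varepsilon=0$, and $V$ is again a direct sum of copies of $U_\ell$. In both cases $\mathcal{A}=\End(U_\ell)$.

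On the other hand, an admissible quadruple different from the label of $U_\ell$ gives, by (I), a module which is not a sum of copies of $U_\ell$. Such a module cannot factor through $\varphi$. We have arrived at the criterion.

\begin{result}{II}
For any three spins, the following are equivalent: the conjecture holds; for every $\ell\in\J_{123}$, the only irreducible $\R_\ell$-module is $U_\ell$; for every $\ell\in\J_{123}$, the only admissible quadruple is the label of $U_\ell$.
\end{result}

\noindent When the criterion fails, $\dim\R>\dim\mathcal{C}$, so no other isomorphism can replace $\varphi$.

\subsection{The missing relation}
Let $V$ be an irreducible $\R_\ell$-module, with label $(a,b,c,n)$. The number
\[
\kappa=\omega(a,b,c,n)-\omega(d_3,d_1,d_2,d_4)
\]
is unchanged if $B$ or $D$ is diagonalized instead of $A$. This is because all the solutions of \eqref{system} satisfy
\begin{align*}
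\omega(a,b,c,n)-\omega(b,a,c,n)&=2(\sigma+1)(\nu-\mu),\\
\omega(a,b,c,n)-\omega(c,b,a,n)&=2(\sigma+1)\nu .
\end{align*}
Suppose that $\kappa=0$. By \eqref{ends} and \eqref{inside}, the numbers $z_-^2<z_+^2$ attached to $V$ are consecutive roots of \eqref{Phi0}. They are the two smallest, the two middle or the two largest roots.

In the last case, the bound $z_+\le j_1+j_2+1$ forces $z_+=j_1+j_2+1$ and $\ell<j_1+j_2-j_3$. The operator $C-A$ then has the eigenvalue
\[
\theta_\ell-\theta_{j_1+j_2}<\theta_{j_1+j_2-j_3}-\theta_{j_1+j_2},
\]
which contradicts \eqref{minM}. Only the first two cases remain. The mean eigenvalue of $A$ on $V$ is therefore at most its mean eigenvalue on $U_\ell$, with equality only if the two spectra coincide. The same holds for $B$ and $D$. But the three means add up to $\sigma$ on both modules. Hence the labels of $V$ and $U_\ell$ agree, and
\begin{equation}\label{unique}
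\kappa=0\quad\Longrightarrow\quad V\cong U_\ell .
\end{equation}
The argument of section 3.1 can now be applied to the quotient of each $\R_\ell$ by $\kappa=0$. This gives a presentation of the centralizer.

\begin{result}{III}
For all $j_1,j_2,j_3$, the kernel of $\varphi$ is generated by the central element $Q-Q_0$. The centralizer $\mathcal{C}$ is thus defined by the relations of $\R$ together with $Q=Q_0$, where $Q$ and $Q_0$ are given by \eqref{Q} and \eqref{Q0}.
\end{result}

\section{Solutions of the Diophantine system}
\subsection{Three equal spins}
Let $j_1=j_2=j_3=j$ and $P=2j+1$. Then $\mu=\nu=0$ and $\J_{12}=\{0,\ldots,P-1\}$. If $a,b,c$ are not all equal, one of them differs from the other two, and by symmetry we may take it to be $a$. The last two equations in \eqref{system} imply $(a^2-b^2)(c^2-n^2)=0$, and so give $b=c=n$. Up to the order of $a,b,c$, an admissible quadruple therefore has one of the forms
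\begin{align}
&(u+v,\,u+v,\,u+v,\,v-u), && 0\le u<v\le P,\label{type1}\\
&(u+2v,\,u,\,u,\,u), && u,v\ge1,\quad u+v\le P,\label{type2}
\end{align}
with $u,v$ integers. For both forms,
\begin{equation}\label{norm}
\sigma+1=N(u,v)\equiv u^2+uv+v^2,\qquad \omega=u^2v^2(u+v)^2 .
\end{equation}
The label of $U_\ell$ is \eqref{type1} with $(u,v)$ equal to
\[
(u_0,v_0)=\big(|j-\ell|,\ \min(P,j+\ell+1)\big).
\]
As $\ell$ varies, $(u_0,v_0)$ runs over all the pairs of integers $0\le u_0<v_0$ such that $v_0=P$ or $u_0+v_0=P$.

Suppose that one of these pairs satisfies
\begin{equation}\label{second}
N(u_0,v_0)=N(u,v),\qquad u_0<u<v .
\end{equation}
Then $v<v_0$, so the spectra of \eqref{type1} are contained in those of $U_\ell$. This quadruple is admissible, and the conjecture fails. Now one has the identity
\begin{equation}
N(s,4s+7t)=N(s+3t,4s+5t),
\end{equation}
which is an instance of \eqref{second} for $s\ge0$, $t\ge1$. It covers all $P$ of the form $4s+7t$ or $5s+7t$. These include every $P\ge25$, as well as
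\[
P=7,\ 11,\ 12,\ 14,\ 15,\ 17,\ 18,\ 19,\ 21,\ 22,\ 23,\ 24 .
\]
The values $P=9,10$, the values $P=13,16$ and the value $P=20$ are covered respectively by
\[
N(1,9)=N(5,6),\qquad N(3,13)=N(8,9),\qquad N(2,18)=N(10,12).
\]

There remain $P\le6$ and $P=8$. By \eqref{unique} and \eqref{norm}, an irreducible module other than $U_\ell$ has $N(u,v)=N(u_0,v_0)$ and $\{u,v\}\ne\{u_0,v_0\}$. The values of $N(u,v)$ for $u=0,\ldots,v$ are
\[
\begin{array}{c|l@{\qquad}c|l}
v & N(u,v) & v & N(u,v)\\ \hline
1 & 1,3 & 5 & 25,31,39,49,61,75\\
2 & 4,7,12 & 6 & 36,43,52,63,76,91,108\\
3 & 9,13,19,27 & 7 & 49,57,67,79,93,109,127,147\\
4 & 16,21,28,37,48 & 8 & 64,73,84,97,112,129,148,169,192
\end{array}
\]
The only repetition is $N(3,5)=N(0,7)$, which disposes of $P\le6$. For $P=8$, it requires $(u_0,v_0)=(3,5)$, that is $\ell=1/2$, and a label \eqref{type1} with $(u,v)=(0,7)$. The operator $C-A$ would then have the eigenvalue $\theta_{1/2}-\theta_6=-165/4$. This is excluded, since the bound \eqref{minM} is $-161/4$. The case of equal spins is thus completely decided.

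\begin{result}{IV}
For $j_1=j_2=j_3=j$, the conjecture holds if and only if $j\in\{\frac12,1,\frac32,2,\frac52,\frac72\}$.
\end{result}

The first failure, at $j=3$, can be checked without the preceding theory. The matrices
\begin{equation}
A=\begin{pmatrix}12&0\\0&20\end{pmatrix},\qquad B=\begin{pmatrix}18&4\\3&14\end{pmatrix},\qquad D=\begin{pmatrix}18&-4\\-3&14\end{pmatrix},\qquad C=12
\end{equation}
satisfy \eqref{R1} and \eqref{R2} with $\sigma=48$ and $\mu=\nu=0$. Each of $A,B,D$ has the eigenvalues $\theta_3$ and $\theta_4$, so all the characteristic identities hold. Yet a module of the centralizer with $C=12$ is a sum of copies of $U_3$, which has dimension $7$.

Equality of spins is not needed for a failure. Take $(j_1,j_2,j_3)=(14,8,12)$ and $\ell=12$. The right-hand sides of \eqref{system} are $2380$, $0$ and $72576$, and $U_\ell$ has the label $(29,25,25,17)$. The quadruple $(29,27,27,9)$ is another solution, and its spectra are contained in those of $U_\ell$. This example comes from the known equalities $6^i+23^i+25^i=10^i+19^i+27^i$, $i=2,4$.

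\subsection{The size of the kernel}
We keep three equal spins and count solutions of \eqref{second}. Each of them gives an irreducible module, since \eqref{type1} is the label of a multiplicity space for three spins $(u+v-1)/2$.

With $\zeta=e^{i\pi/3}$, one has $N(u,v)=|v+u\zeta|^2$. Take $v_0=P$ and $0\le u_0\le P/4$, so that $0\le\arg(P+u_0\zeta)<\pi/12$. Let $\gamma=s+t\zeta$, with $s,t$ coprime integers, satisfy $0<\arg\gamma<\pi/48$ and $|\gamma|^2\le P/4$. The ring $\mathbb{Z}[\zeta]/(\bar\gamma)$ is $\mathbb{Z}/|\gamma|^2\mathbb{Z}$, and $\zeta$ is a unit. Hence $\bar\gamma$ divides $P+u_0\zeta$ for one residue class of $u_0$ modulo $|\gamma|^2$, and so for at least $P/(8|\gamma|^2)$ of our values of $u_0$. For each of these, put
\[
v+u\zeta=(P+u_0\zeta)\,\gamma/\bar\gamma .
\]
The modulus is unchanged, and the argument increases to a value $\psi<\pi/8$. Thus \eqref{second} holds, and the module has dimension
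\[
v-u=2|v+u\zeta|\sin(\pi/6-\psi)>P/4 .
\]
Different $u_0$ give different $\ell$. Different $\gamma$ have different arguments, and so give different labels for the same $u_0$. Adding the squares of the dimensions, we find
\[
\dim\R\ \ge\ \frac{P^3}{128}\sum_\gamma\frac1{|\gamma|^2}.
\]
Coprime pairs have a positive density in every sector, so the sum is at least a positive multiple of $\log P$ for large $P$. Meanwhile $\dim\mathcal{C}\le\frac32P^3$, because $\dim U_\ell\le P$ and $\ell\le3j$. The discrepancy is therefore unbounded.

\begin{result}{V}
There is a constant $c_0>0$ such that $\dim\R\ge c_0\,(\log j)\dim\mathcal{C}$ for three equal and sufficiently large spins $j$.
\end{result}

\subsection{One small spin}
Write $(p,d,r,e)=(d_1,d_2,d_3,d_4)$, order the spins so that $d\le p\le r$, and assume that $d\le4$. In view of (IV), we may suppose that $r>d$. The system \eqref{system} reads
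\begin{equation}\label{small}
\begin{gathered}
a^2+b^2+c^2+n^2=p^2+r^2+d^2+e^2,\\
(a^2-n^2)(b^2-c^2)=(p^2-d^2)(r^2-e^2),\qquad (b^2-n^2)(a^2-c^2)=(r^2-d^2)(p^2-e^2).
\end{gathered}
\end{equation}
Suppose that an irreducible module other than $U_\ell$ exists. By \eqref{unique} it has $\kappa\ne0$, so its label is not $(r,p,d,e)$. Also, $\Phi=\Phi_0-\kappa w$ shares no non-zero root with $\Phi_0$.

Apply this last remark to $B$. The endpoints $(b\pm n)/2$ lie in the interval $[(r-d)/2,(r+d)/2]$ and differ from its ends by integers. The squares of these ends are non-zero roots of the corresponding polynomial $\Phi_0$, so neither end is attained. Consequently,
\begin{equation}\label{strict}
|b-r|\le d-2-n,\qquad b-r\equiv d-n\pmod2 .
\end{equation}
This already excludes $d=2$. The difference $a-p$ obeys the same conditions, unless $p=d$ and $a=n$. Three cases are left.

\emph{First case: $n=d-2$, $a=p$, $b=r$.} The first equation in \eqref{small} gives $c^2=e^2+d^2-n^2$. The other two become $p^2-n^2=r^2-e^2$ and $r^2-n^2=p^2-e^2$. Hence $p=r$, $e=n$ and $c=d$, and the label is the excluded one.

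\emph{Second case: $d=4$, $n=1$, $|a-p|=|b-r|=1$.} Choose $x=\pm a$ and $y=\pm b$ so that $p=|x-1|$ and $r=|y-1|$. Since $r\ge5$, one has $y\ge6$ or $y\le-4$. With $w=e^2-(x+y-8)^2$, the system becomes
\begin{equation}
c^2=e^2+17-2x-2y,\qquad (x+7)w=48(x+2y-9),\qquad (y+7)w=48(2x+y-9).
\end{equation}
It follows that $(x-y)(w+48)=0$. If $w=-48$, then $x+y=1$, $e=1$ and $c=4$, and the label is again the excluded one. If $x=y$, then $x\ne-7$ and
\[
w=\frac{144(x-3)}{x+7},\qquad e^2=(2x-8)^2+w,\qquad c^2=(2x-9)^2+w .
\]
The values $x=-6,-5,-4$ make $e^2$ negative. For all the others $w>0$, whence
\[
e+c>|4x-17|=|e^2-c^2|>0 .
\]
This is impossible for integers $e$ and $c$.

\emph{Third case: $p=d$, $a=n$.} Now $j_1=j_2$, so $c$ also obeys \eqref{strict}. Put $X=b^2-n^2$, $Y=c^2-n^2$ and $Z=r^2-d^2>0$. The first and third equations in \eqref{small} are $e^2-d^2=X+Y-Z-4(d^2-n^2)$ and $XY=Z(e^2-d^2)$. They imply
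\begin{equation}
(X-Z)(Y-Z)=-4Z(d^2-n^2)<0 .
\end{equation}
Thus $b\ne c$, and \eqref{strict} forces $d=4$, $n=1$ and $\{b,c\}=\{r-1,r+1\}$. The equation then reduces to $7r^2=88$, which has no integer solution.

No such module exists, and (II) applies.

\begin{result}{VI}
The conjecture holds whenever $\min(j_1,j_2,j_3)\le3/2$.
\end{result}

\noindent This contains all the cases established by the authors of the conjecture\cite{CPV}.

\section{The Askey--Wilson quotients}
Let $q$ be a non-zero complex number which is not a root of unity. Put $\chi_j=q^{2j+1}+q^{-2j-1}$ and $x=q^2+q^{-2}$. For $U_q(\mathfrak{sl}_2)$, the Racah relations are replaced by\cite{CVZ}
\begin{equation}\label{AW}
A+\frac{qBD-q^{-1}DB}{q^2-q^{-2}}=\frac{\chi_{j_1}\chi_{j_2}+\chi_{j_3}C}{q+q^{-1}}
\end{equation}
and by its images under the simultaneous cyclic permutations of $(A,B,D)$ and $(j_1,j_2,j_3)$. There is a second operator $D'$ for the pair $13$, which equals $D$ when $A$ and $B$ commute.

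Cramp\'e, Vinet and Zaimi\cite{CVZ} showed that this algebra maps onto the centralizer, and proposed two presentations for all such $q$. Their Conjecture 4.1 imposes the analogues of \eqref{char} on $C,A,B,D,D'$, with $\chi_k$ in place of $\theta_k$. It also sets the Casimir operator equal to its value in the tensor product, which is a polynomial in $C$ and the $\chi_{j_i}$. Their Conjecture 4.2 treats each value $C=\chi_\ell$ separately, and imposes only the minimal polynomials that $A,B,D,D'$ have on $U_\ell$.

For the first conjecture, start from the one-dimensional space $U_{j_1+j_2+j_3}$, on which
\[
A=\chi_{j_1+j_2},\qquad B=\chi_{j_2+j_3},\qquad D=D'=\chi_{j_1+j_3},\qquad C=\chi_{j_1+j_2+j_3}.
\]
On this space, the Askey--Wilson relations and the Casimir relation are identities between Laurent polynomials in the $q^{2j_i}$. They therefore persist for $(j_1,j_2,j_3)=(3,-6,3)$. Since $\chi_{-j-1}=\chi_j$, the numbers
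\begin{equation}\label{qexample}
A=B=\chi_2,\qquad D=D'=\chi_6,\qquad C=\chi_0
\end{equation}
obey these relations for the spins $(3,5,3)$. They also obey the characteristic identities of $A,B,D,D'$ and $C$. Next, one has
\[
\chi_6-\chi_5+\chi_2-\chi_0=\chi_0\,(x-2)\big(x(x^2-2)^2+1\big).
\]
The real roots of the last factor are negative, and the sum of all its roots is zero. It thus has a non-real root $x$, for which $q$ is not a root of unity. At this value,
\[
C-A=C-B=\chi_6-\chi_5,\qquad C-D=\chi_2-\chi_5 .
\]
These differences are allowed, because $5\in\J(3,5)$ and $6\in\J(5,3)$, while $5\in\J(3,3)$ and $2\in\J(5,5)$. So \eqref{qexample} is a module of the proposed quotient. It is not a module of the centralizer, since $A=\chi_3$ on $U_0$.

For the second conjecture, take $j_1=j_2=j_3=\ell=2$ and $A=B=D=D'=\chi_1$. The minimal polynomials vanish, and the relations \eqref{AW} reduce to $\chi_1(\chi_1+\chi_0)=2\chi_2^2$. As $\chi_1=\chi_0(x-1)$ and $\chi_2=\chi_0(x^2-x-1)$, this holds when $x^2-x=1/2$. Such an $x$ is not an algebraic integer, so $q$ is not a root of unity. The module has dimension $1$, whereas $U_2$ has dimension $5$.

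\begin{result}{VII}
Conjectures 4.1 and 4.2 of Cramp\'e, Vinet and Zaimi each fail for some $q$ which is not a root of unity.
\end{result}

\section{Conclusion}
The characteristic identities of the Casimir operators do not suffice to present the centralizers of $\su$ in threefold tensor products. The obstruction is arithmetic. It consists of the admissible solutions of \eqref{system} other than the one supplied by the coupling problem itself. The relation $Q=Q_0$ removes this obstruction for all spins, and yields the presentation that the conjecture was meant to provide.

For any given triple, (II) decides the conjecture by a finite computation. We have not obtained a closed description of all the triples for which it holds. In particular, we do not know whether it can fail when the smallest spin is $2$ or $5/2$. The examples of section 5 concern particular algebraic values of $q$, and the case of generic $q$ has not been examined here.

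\end{document}
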